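\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\br}[1]{\langle #1\rangle}
\def\p{\partial}\def\ls{\lesssim}\def\gs{\gtrsim}\def\wh{\widehat}\def\eps{\epsilon}

\title{Global well-posedness of the KP-II equation posed on half planes with non-homogeneous boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article treats the Dirichlet problem for the KP-II equation
\[(u_t+u_{xxx}+uu_x)_x+u_{yy}=0\]
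on the half planes $\{y>0\}$ and $\{x>0\}$. On $\{y>0\}$, the problem is locally analytically well-posed in $H^{s,0}$ in the whole scaling-subcritical range $s>-\frac12$. On $\{x>0\}$, it is locally analytically well-posed in $L^2$ with boundary data in $H^{1/3}_tL^2_y\cap L^2_tH^{1/2}_y$. On both half planes, every $L^2$ initial datum gives a global solution if the boundary datum is somewhat smoother. No smallness, compatibility or zero-mass condition is imposed.
\end{abstract}

\tableofcontents

\section{Introduction}

The Kadomtsev--Petviashvili II (KP-II) equation
\begin{equation}\label{kp}
\cL u+\tfrac12(u^2)_{xx}=0,\qquad \cL u:=(u_t+u_{xxx})_x+u_{yy},
\end{equation}
was introduced in \cite{KP} as an extension of the KdV equation to long waves with a weak transverse dependence. Its Cauchy problem on $\R^2$ is usually studied in the spaces $H^{s,0}=L^2_yH^s_x$, for which $s=-\frac12$ is the scaling-critical index. Bourgain \cite{Bou} proved global well-posedness in $L^2$. Local well-posedness was extended to $s>-\frac13$ in \cite{TT,IM}, to $s>-\frac12$ by Hadac \cite{Had}, and to $s=-\frac12$ by Hadac, Herr and Koch \cite{HHK}. Our subject is the initial-boundary-value problem (IBVP)
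\begin{equation}\label{ibvp}
\begin{cases}
\cL u+\frac12(u^2)_{xx}=0 &\text{in } Q^T_j:=D_j\times(0,T),\\
u|_{t=0}=\phi,\quad u|_{\p D_j}=g,
\end{cases}
\end{equation}
for real-valued $u$ on
\[D_1=\{(x,y):y>0\}\qquad\text{or}\qquad D_2=\{(x,y):x>0\}.\]
In $D_1$ the waves run along the boundary. In $D_2$ the boundary acts as a wave maker.

We begin with the related work. For the KdV equation on a half line, Bona, Sun and Zhang \cite{BSZ02,BSZ06} built boundary integral operators from the Laplace transform, while Colliander and Kenig \cite{CK} and Holmer \cite{Hol} used boundary forcing operators. Both methods reach $s>-\frac34$, and the endpoint is treated in \cite{Cav}. Li, Chen, Yang and Zhang \cite{LCYZ} obtained the range $s>-\frac34$ for a KdV-KdV system. They extend explicit boundary integral operators to the whole space and measure them in a Fourier restriction norm with additional time regularity at low frequencies. Trace estimates and bilinear estimates then close the argument. We adapt this scheme to \eqref{ibvp}.

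In two dimensions, boundary value problems for the Zakharov--Kuznetsov equation have been solved by Faminskii, see e.g. \cite{Fam}. Much less is known for KP-II. Mantzavinos and Fokas \cite{MF} analysed \eqref{kp} on $D_1$ by a d-bar method. This yields a representation of solutions, but not a well-posedness theorem. Erdo\u{g}an, G\"urel and Tzirakis \cite{EGT} proved local well-posedness on $D_1$ for the \emph{fifth} order KP-II equation, whose dispersion is stronger. This is the closest earlier result. The linear KP-II equation on a rectangle is studied in \cite{CGM}, where the lack of a trace theory like that of KdV is pointed out. To our knowledge, the well-posedness of \eqref{ibvp} has been open on both half planes, even locally in time.

We now introduce the data spaces. Write $\br{a}=(1+a^2)^{1/2}$. For $s>-\frac12$ we fix
\begin{equation}\label{par}
s_0=\min\{s,0\},\quad \alpha=s_0+\tfrac12,\quad 0<\eps\le\tfrac{\alpha}{18},\quad b=\tfrac12+\eps,\quad \delta=\tfrac{\alpha\eps}{3},
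\end{equation}
where $\eps$ may be taken as small as desired. The same $\eps$ is used in all spaces that occur in one statement. Put
\[\kappa(\xi,\sigma)=\min\big\{1+|\xi|^{-1/2},\ \br{\sigma}^{1/6}\big\}.\]
Thus $\kappa\ge1$ everywhere, and $\kappa\le2$ for $|\xi|\ge1$. For $g=g(x,t)$, set $\lambda=\tau-\xi^3$ and
\[
\|g\|_{\cB^s}=\|n\,\wh g\|_{L^2_{\xi,\tau}},\qquad
n=\br{\xi}^s|\xi|^{-1/4}\br{\lambda}^{1/4}\times
\begin{cases}1&\text{if }\xi\lambda\le0,\\ \br{\lambda}^{\eps}\kappa(\xi,\lambda)&\text{if }\xi\lambda>0.\end{cases}
\]
The space $\cB^s$ contains all Schwartz functions and all time-localized traces of free waves with $H^{s,0}$ data. For $g=g(y,t)$, set
\[\|g\|_{\cH^k}=\|R^k\,\wh g\|_{L^2_{\eta,\tau}},\qquad R=\br{\tau}^{1/3}+|\eta|^{1/2}.\]
In particular $\cH^1=H^{1/3}_tL^2_y\cap L^2_tH^{1/2}_y$.

The solution spaces $X^s(Q^T_1)$ and $Y_T$ are given in Definition \ref{spaces}. Their elements are locally square integrable and have initial and boundary traces, so the following definition makes sense.

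\begin{defi}
An element of $X^s(Q^T_1)$ or $Y_T$ is a solution of \eqref{ibvp} if it satisfies the equation in distributions, its initial trace is $\phi$, and its boundary trace equals $g$ for $0<t<T$.
\end{defi}

The next two theorems are our main results.

\begin{thm}[The half plane $y>0$]\label{T1}
Let $s>-\frac12$.
\begin{itemize}
\item[(i)] For each $r>0$ there is $T>0$ such that, if $\|\phi\|_{H^{s,0}(D_1)}+\|g\|_{\cB^s}<r$, then \eqref{ibvp} has a unique solution in $X^s(Q^T_1)\subset C([0,T];H^{s,0}(D_1))$. It depends analytically on $(\phi,g)$.
\item[(ii)] If $s\ge0$, $\phi\in H^{s,0}(D_1)$ and $g\in\cB^{\max\{s,2\}}$, then the solution exists and is unique for every $T>0$. If $g=0$, its $L^2$ norm is conserved.
\end{itemize}
\end{thm}

\begin{thm}[The half plane $x>0$]\label{T2}
\leavevmode
\begin{itemize}
\item[(i)] For each $r>0$ there is $T>0$ such that, if $\|\phi\|_{L^2(D_2)}+\|g\|_{\cH^1}<r$, then \eqref{ibvp} has a unique solution in $Y_T\subset C([0,T];L^2(D_2))$. It depends analytically on $(\phi,g)$.
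\item[(ii)] If $\phi\in L^2(D_2)$ and $g\in\cH^3$, then the solution exists and is unique for every $T>0$. If $g=0$, its $L^2$ norm is nonincreasing.
\end{itemize}
\end{thm}

Bourgain's $L^2$ theorem therefore holds on both half planes. On bounded time intervals, $\cB^s$ is exactly the space of boundary traces of the solution class (Lemma \ref{trace} and Proposition \ref{P1}). Analytic well-posedness on $D_1$ fails for $s<-\frac12$ (Remark \ref{sharp}). We do not treat $s=-\frac12$, and uniqueness is asserted only in the stated classes.

\section{Outline of the method}

\subsection{Key ingredients in the proofs of Theorems \ref{T1} and \ref{T2}}

The free group $U(t)$ on $\R^2$ has symbol $e^{it\omega}$. Throughout,
\[\omega(\xi,\eta)=\xi^3-\frac{\eta^2}{\xi},\qquad \sigma=\tau-\omega(\xi,\eta),\qquad \theta=\frac{\eta}{\xi}.\]

\begin{defi}\label{spaces}
Let $m(\xi,\sigma)=\br{\xi}^s\br{\sigma}^b\kappa(\xi,\sigma)$. The spaces $X^s$ and $Z^s$ on $\R^3$ are defined by the norms
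\[\|u\|_{X^s}=\|m\,\wh u\|_{L^2},\qquad \|f\|_{Z^s}=\|m\br{\sigma}^{\delta-1}\wh f\|_{L^2}.\]
The space $X^s(Q^T_j)$ consists of the restrictions to $Q^T_j$, with the quotient norm. On $Q^T_2$ we also define $E_T$ by
\[\|w\|_{E_T}=\|e^xw\|_{C([0,T];L^2(D_2))}+\|e^xw\|_{L^4(Q^T_2)}+\|e^xw_x\|_{L^2(Q^T_2)},\]
and we give $Y_T=X^0(Q^T_2)+E_T$ the norm of a sum space.
\end{defi}

As in \cite{CK,Hol,LCYZ}, the factor $\kappa$ supplies extra time regularity at low frequencies. Its form is a variant of the weights used on $\R^2$ in \cite{TT,Had}. The linear theory consists of two propositions.

\begin{pro}\label{P1}
For each $T>0$ there is a linear operator $W_1$, bounded from $\cB^s$ to $X^s$ for every $s$, such that $z=W_1g$ satisfies $\cL z=0$ in $Q^T_1$ and $z|_{y=0}=g$ for $0<t<T$.
\end{pro}

\begin{pro}\label{P2}
\leavevmode
\begin{itemize}
\item[(i)] For $0<T\le1$ there is a linear operator $\Gamma$ such that $w=\Gamma(F,h)$ solves
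\[\cL w=F_{xx}\ \text{ in }Q^T_2,\qquad w|_{t=0}=0,\qquad w|_{x=0}=h,\]
and $\|w\|_{E_T}\le C\big(\|e^xF\|_{L^2(Q^T_2)}+\|h\|_{\cH^1}\big)$, with $C$ independent of $T$.
\item[(ii)] For $T>0$ and $g\in\cH^3$ there is $z\in E_T$ with $\cL z=0$, $z|_{x=0}=g$ and $z_x\in L^2(0,T;L^\infty(D_2))$.
\end{itemize}
\end{pro}

On $D_1$ we subtract $W_1g$ and extend the remainder as an odd function of $y$. This inserts a sharp cutoff into the nonlinearity. The main new estimate says that the cutoff costs no regularity.

\begin{pro}\label{P3}
Let $s>-\frac12$, and let $\chi=\one_{\{y>0\}}$ or $\chi=1$. Then
\begin{equation}\label{bil}
\|\p_x(\chi uv)\|_{Z^s}\ls\|u\|_{X^s}\|v\|_{X^{s_0}}+\|u\|_{X^{s_0}}\|v\|_{X^s}.
\end{equation}
\end{pro}

The theory on $\R^2$ rests on Bourgain's inequality $|\sigma_1+\sigma_2+\sigma_3|\ge3|\xi_1\xi_2\xi_3|$ for three interacting waves. With the cutoff, $\mu=\eta_1+\eta_2+\eta_3$ need not vanish, and exact resonances occur. We show that they lie on a two-sheeted hyperboloid on which the kernel $1/\mu$ of the cutoff satisfies a scale-invariant bound.

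On $D_2$ we use instead that linear waves travel to the left. The correction due to the boundary decays exponentially in $x$. In the weighted space $E_T$ the equation gains a derivative, so an $L^4$ estimate suffices. This use of exponential weights goes back to Kato \cite{Kat}, and appears for KP-II in Mizumachi's work \cite{Miz}.

\subsection{Organization of the remaining sections}
\begin{itemize}
\item Section \ref{S3} collects estimates on the whole plane.
\item Section \ref{S4} proves Propositions \ref{P1} and \ref{P2}, and uniqueness for the linear problems.
\item Section \ref{S5} proves Proposition \ref{P3}.
\item Section \ref{S6} proves Theorems \ref{T1} and \ref{T2}.
\end{itemize}

\section{Preliminaries}\label{S3}

Fix $\psi\in C_0^\infty(\R)$ with $\psi=1$ on $[-1,1]$, and put
\[\cD_Tf=\psi(t/T)\int_0^tU(t-t')f(t')\,dt'.\]
Then $\cL\cD_Tf=f_x$ for $|t|<T$. Since $b>\frac12$, we have $X^s\subset C_b(\R;H^{s,0})$. Time translations and the reflection $y\mapsto-y$ are isometries of $X^s$ and $Z^s$. A shift of $\tau$ by $\tau'$ changes $m$, $n$ and $R$ by a factor at most $C\br{\tau'}$. Hence multiplication by a function in $C_0^\infty(\R_t)$ is bounded on $X^s$, $\cB^s$ and $\cH^k$.

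\begin{lem}\label{lin}
For $0<T\le1$ and $\beta\in C_0^\infty(\R)$,
\[\|\beta(t)U(t)\phi\|_{X^s}\ls_\beta\|\phi\|_{H^{s,0}},\qquad \|\cD_Tf\|_{X^s}\ls T^\delta\|f\|_{Z^s}.\]
\end{lem}

\begin{proof}
The first bound follows from $\kappa\le\br{\sigma}^{1/6}$. For the second, we use \cite[Lemma 2.1]{GTV}:
\[\Big\|\psi(t/T)\int_0^tF\Big\|_{H^c}\ls T^{1-c+c'}\|F\|_{H^{c'}},\qquad -\tfrac12<c'\le0\le c\le c'+1.\]
Fix $(\xi,\eta)$ and split $\wh f$ according to which term attains the minimum in $\kappa$. Apply this inequality to the two parts of $U(-t)f$, with $c=b$ and $c=b+\frac16$ respectively, and $c'=c-1+\delta$.
\end{proof}

We need two known estimates for free waves. The first is due to Saut \cite{Sau}, and both can be found in \cite[Section 2]{HHK}:
\begin{equation}\label{known}
\|U(t)\phi\|_{L^4(\R^3)}\ls\|\phi\|_2,\qquad
\|U(t)\phi_1\,U(t)\phi_2\|_{L^2(\R^3)}\ls\Big(\frac{N_1}{N_2}\Big)^{1/2}\|\phi_1\|_2\|\phi_2\|_2 .
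\end{equation}
Here $\wh\phi_j$ is supported in $|\xi|\sim N_j$ and $N_1\le N_2$.

For dyadic numbers $N>0$ and $L\ge1$, we say that $u\in L^2(\R^3)$ has \emph{type} $(N,L)$ if $\wh u$ is supported in $\{N\le|\xi|<2N,\ L\le\br{\sigma}<2L\}$.

\begin{lem}\label{dyad}
If $u_j$ has type $(N_j,L_j)$, $\|u_j\|_2=1$ and $N_1\le N_2$, then
\begin{gather}
\|u_1u_2\|_2\ls(N_1/N_2)^{1/2}(L_1L_2)^{1/2},\qquad \|u_j\|_{L^\infty_tL^2_{x,y}}\ls L_j^{1/2},\label{d1}\\
\|u_j\|_{L^2_tL^\infty_{x,y}}\ls N_j^{3/4}L_j^{1/4}.\label{d2}
\end{gather}
Moreover, for general $u$,
\begin{equation}\label{emb}
\|u\|_{L^4(\R^3)}\ls\|u\|_{X^0},\qquad \|u_x\|_{L^2_tL^\infty_{x,y}}\ls\|u\|_{X^2}.
\end{equation}
\end{lem}

\begin{proof}
Write $u=\int e^{it\sigma}U(t)\phi_\sigma\,d\sigma$. Then \eqref{known}, unitarity and the Cauchy--Schwarz inequality in $\sigma$ give \eqref{d1} and the first part of \eqref{emb}.

Let $\Pi$ be the multiplier with symbol $\one_{\{N\le|\xi|<2N\}}e^{-(\sigma/L)^2}$. Evaluating the Gaussian integrals in $\sigma$ and $\eta$, we bound the kernel of $\Pi\Pi^*$ by
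\[CLe^{-L^2t^2/8}\,N\,(N/|t|)^{1/2}.\]
Its integral in $t$ is $CN^{3/2}L^{1/2}$. So $\Pi:L^2\to L^2_tL^\infty_{x,y}$ has norm $\ls N^{3/4}L^{1/4}$. A function $u$ of type $(N,L)$ equals $\Pi\tilde u$ with $\|\tilde u\|_2\ls\|u\|_2$, which proves \eqref{d2}. Summing over $N$ and $L$ gives the second part of \eqref{emb}.
\end{proof}

\begin{lem}[Traces]\label{trace}
There are continuous embeddings
\[X^s\subset C_b(\R_y;\cB^s),\qquad X^{-1}\subset C_b(\R_x;L^2_{y,t}),\qquad X^0\subset C_b(\R_x;\cH^1).\]
\end{lem}

\begin{proof}
By Cauchy--Schwarz and dominated convergence, it suffices to prove
\begin{equation}\label{tr}
\int m^{-2}\,d\eta\ls n^{-2},\qquad \int\frac{\br{\xi}^2\,d\xi}{\br{\sigma}^{2b}}\ls1,\qquad R^2\int\frac{d\xi}{\br{\sigma}^{2b}}\ls1 .
\end{equation}
For the first bound we may assume $\xi>0$. The integral equals $\xi^{1/2}\int_0^\infty m(\xi,\lambda+r)^{-2}r^{-1/2}dr$. Now $\int_0^\infty\br{\lambda+r}^{-2b}r^{-1/2}dr$ is $O(\br{\lambda}^{-1/2})$ for $\lambda\le0$ and $O(\br{\lambda}^{-1/2-2\eps})$ for $\lambda>0$. We use $\kappa\ge1$ in the first case and $\kappa(\xi,\lambda+r)\ge\kappa(\xi,\lambda)$ in the second.

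The second bound holds because $\p_\xi\omega=3\xi^2+\theta^2$ on each half line. It implies the third when $R$ is bounded. For large $R$, fix a small $c>0$ and split the $\xi$ axis into three regions.
\begin{itemize}
\item {\bf Region I:} $|\xi|\ge4R$. Here $|\sigma|\gs|\xi|^3$, and the contribution is $\ls R^{3-6b}$.
\item {\bf Region II:} $\xi^2+\theta^2\le cR^2$. Here $|\eta|\le cR^2$, so $|\tau|\sim R^3$, while $|\omega|\le c^{3/2}R^3$. Thus $|\sigma|\gs R^3$ and $|\xi|\le R$. The contribution is again $\ls R^{3-6b}$.
\item {\bf Region III:} the rest. Here $\p_\xi\omega\ge cR^2$, and a change of variable gives $O(1)$.\qedhere
\end{itemize}
\end{proof}

\section{Linear problems}\label{S4}

\subsection{The half plane $y>0$}

The Fourier transform in $(x,t)$ turns $\cL z=0$ into $\wh z_{yy}=\xi\lambda\,\wh z$. This gives an explicit boundary integral operator.

\begin{proof}[Proof of Proposition \ref{P1}]
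Choose $\beta\in C_0^\infty(\R)$ with $\beta=1$ on $[0,T]$. Put $h=\beta(t)g$ and $\rho=|\xi\lambda|^{1/2}$. Define $z_1$ and $z_2$ on all of $\R^3$ by
\[\mathcal F_{x,t}z_1=\one_{\{\xi\lambda<0\}}\cos(\rho y)\,\wh h,\qquad \mathcal F_{x,t}z_2=\one_{\{\xi\lambda>0\}}e^{-\rho|y|}\,\wh h.\]
Then $W_1g:=\beta z_1+z_2$ satisfies the equation and the boundary condition.

The substitution $\tau=\omega(\xi,\eta)$, $\eta=\pm\rho$, shows that $z_1=U(t)\varphi$ with $\wh\varphi=c|\theta|\,\wh h(\xi,\omega)$. Moreover,
\[\|\varphi\|_{H^{s,0}}^2\sim\iint_{\xi\lambda<0}\br{\xi}^{2s}|\lambda/\xi|^{1/2}|\wh h|^2\,d\tau\,d\xi\ls\|g\|_{\cB^s}^2 .\]
So Lemma \ref{lin} bounds $\beta z_1$.

For $\xi\lambda>0$ we have $\wh z_2=c\rho(\rho^2+\eta^2)^{-1}\wh h$. With $\eta=\rho r$, we get $\sigma=\lambda(1+r^2)$, and hence $m(\xi,\sigma)\le(1+r^2)^{b+1/6}m(\xi,\lambda)$. Since $b<\frac7{12}$,
\[\int m^2|\wh z_2|^2d\eta\ls\frac{m(\xi,\lambda)^2}{\rho}|\wh h|^2\int(1+r^2)^{2b-\frac53}dr\ls\frac{m(\xi,\lambda)^2}{|\xi\lambda|^{1/2}}|\wh h|^2 .\]
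For $|\lambda|\ge1$ the last expression is $\ls n^2|\wh h|^2$. For $|\lambda|\le1$, the factor $|\lambda|^{-1/2}$ is integrable, and $\sup_\tau|\wh h(\xi,\tau)|\ls\|\wh g(\xi,\cdot)\|_{L^2_\tau}$. Therefore $\|z_2\|_{X^s}\ls\|g\|_{\cB^s}$.
\end{proof}

\begin{lem}\label{U1}
If $v\in X^s(Q^T_1)$ satisfies $\cL v=0$ and has zero initial and boundary traces, then $v=0$.
\end{lem}

\begin{proof}
Project $v$ to $k^{-1}\le|\xi|\le k$ and mollify in $t$. On compact subintervals of $(0,T)$, the resulting function $\tilde v$ lies in $C^1_tL^2(D_1)$. The equation gives $\tilde v_{yy}\in C_tL^2(D_1)$, and $\tilde v$ vanishes at $y=0$. Since $\tilde v_t=-\tilde v_{xxx}-\p_x^{-1}\tilde v_{yy}$, integration by parts shows that $\|\tilde v(t)\|_2$ is constant. After removing the mollifier, we see that the projection of $v$ has constant norm. It therefore vanishes, for every $k$.
\end{proof}

\subsection{The half plane $x>0$}

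The Laplace transform in $t$ and the Fourier transform in $y$ lead to the characteristic equation
\begin{equation}\label{char}
\ell^4+p\,\ell-\eta^2=0 .
\end{equation}

\begin{lem}\label{root}
For $\operatorname{Re}p\ge0$ and $(p,\eta)\ne0$, equation \eqref{char} has exactly one root $\ell(p,\eta)$ with negative real part, counted with multiplicity. It is holomorphic in $\operatorname{Re}p>0$, and
\[-\operatorname{Re}\ell\sim|\ell|\sim|p|^{1/3}+|\eta|^{1/2}.\]
\end{lem}

\begin{proof}
For $\eta=0$ the root is $-p^{1/3}$. Let $\eta\ne0$. If $p=i\tau$, put $\ell=i\xi$. The strictly convex polynomial $\xi^4-\tau\xi-\eta^2$ has two simple real roots and a pair of non-real conjugate roots, which gives the count.

If $\operatorname{Re}p>0$, no root is imaginary, because $p=\eta^2/\ell-\ell^3$. So the count is constant in this half plane. At $p=0$ the roots are $\pm|\eta|^{1/2}$ and $\pm i|\eta|^{1/2}$, and $d\ell/dp=-1/(4\ell^2)$ is positive at the last two. Hence the count is one.

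A simple root depends holomorphically on the coefficients. The bounds follow by compactness from the homogeneity $\ell(\nu^3p,\nu^2\eta)=\nu\,\ell(p,\eta)$.
\end{proof}

Fix $\gamma\ge2$ so large that $\ell=\ell(\gamma+i\tau,\eta)$ satisfies $1+\operatorname{Re}\ell\le-cR$. Note that $|\ell|\ls R$. For $h$ supported in a bounded time interval, define the boundary integral operator
\[W_2h=e^{\gamma t}\mathcal F_{\eta,\tau}^{-1}\big[e^{\ell x}\,\mathcal F_{y,t}(e^{-\gamma t}h)\big],\qquad x\ge0 .\]
Clearly $\cL W_2h=0$ and $W_2h|_{x=0}=h$.

\begin{lem}\label{bdr}
With constants depending only on bounds for $T$ and for the time support of $h$,
\[\|W_2h\|_{E_T}\ls\|h\|_{\cH^1},\qquad \|\p_xW_2h\|_{L^2(0,T;L^\infty(D_2))}\ls\|h\|_{\cH^3}.\]
If $h=0$ for $t<0$, then $W_2h|_{t=0}=0$.
\end{lem}

\begin{proof}
Let $G=e^{x-\gamma t}W_2h$. For dyadic $K\ge1$, let $G_K$ be the part of $G$ with $K\le R<2K$, and let $a_K$ be the $\cH^1$ norm of the same part of $e^{-\gamma t}h$. On this set $|\tau|\ls K^3$ and $|\eta|\ls K^2$. Bernstein's inequality gives
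\[\|G_K(x,\cdot,\cdot)\|_{L^4_{y,t}}\ls K^{1/4}e^{-cKx}a_K,\qquad \sup_t\|G_K(x,\cdot,t)\|_{L^2_y}\ls K^{1/2}e^{-cKx}a_K .\]
For $q=2,4$, Schur's test on dyadic intervals in $x$ yields
\[\Big\|\sum_KK^{1/q}e^{-cKx}a_K\Big\|_{L^q(\R^+)}\ls\Big(\sum_Ka_K^q\Big)^{1/q}\ls\|h\|_{\cH^1}.\]
So $G\in L^4\cap L^\infty_tL^2$, and continuity in $t$ follows by dominated convergence.

By Plancherel's theorem, $\|G_x\|_2\ls\|h\|_{\cH^{1/2}}$. Likewise, the norm of $e^{-\gamma t}\p_xW_2h$ in $L^2_tH^1_xH^{3/4}_y\subset L^2_tL^\infty_{x,y}$ is $\ls\|h\|_{\cH^3}$.

Finally, $e^{\ell(p,\eta)x}$ is bounded and holomorphic in $\operatorname{Re}p>0$. By the Paley--Wiener theorem, $W_2h$ vanishes for $t<0$ if $h$ does. By continuity it then vanishes at $t=0$.
\end{proof}

\begin{lem}\label{wtd}
Suppose $G=e^{x-\gamma t}F\in L^2(\R^3)$ vanishes for $t<0$. Then $\cL w=F_{xx}$ has a solution $w_F$ on $\R^3$, linear in $F$ and vanishing for $t\le0$, such that $W=e^{x-\gamma t}w_F$ satisfies
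\[\|W\|_{C_b(\R_t;L^2)}+\|W\|_{L^2_{y,t}H^1_x}+\|W\|_{L^4}+\|W\|_{C_b(\R_x;\cH^1)}\ls\|G\|_2 .\]
\end{lem}

\begin{proof}
Write $\omega(\xi+i,\eta)+i\gamma=P+iS$, where
\[P=\xi^3-3\xi-\frac{\eta^2\xi}{\br{\xi}^2},\qquad S=\gamma-1+3\xi^2+\frac{\eta^2}{\br{\xi}^2}\ \ge\ \br{\xi}^2 .\]
The equation is solved by
\[\wh W=\frac{(\xi+i)\,\wh G}{\tau-P-iS}.\]
This is the forward Duhamel integral for the semigroup $e^{t(iP-S)}$, so $W=0$ for $t\le0$. We have $\br{\xi}|\wh W|\le|\wh G|$ and $\int|\wh W|\,d\tau\ls\|\wh G\|_{L^2_\tau}$. These give the first two bounds.

{\bf The $L^4$ bound.} Since $|\xi+i|\le S^{1/2}$, it suffices to bound the multiplier $S^{1/2}/(\tau-P-iS)$ from $L^2$ to $L^4$. Its product with its adjoint is convolution in time with $\frac12e^{itP-|t|S}$. Let $k_t(x,y)$ be the kernel of $e^{itP-|t|S}$. For $t>0$, this symbol depends on $\eta$ only through the Gaussian $\exp(-t\eta^2/(1-i\xi))$. Integrating in $\eta$ gives
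\[|k_t|\ls t^{-1/2}e^{-t}\Big|\int(1-i\xi)^{1/2}e^{-3t\xi^2}e^{i(t\xi^3+x'\xi)}\,d\xi\Big|,\qquad x'=x-3t+\frac{y^2}{4t}.\]
The range $|\xi|\le1$ contributes $O(1)$ to the integral. On $K\le|\xi|\le2K$, the amplitude has supremum and total variation $\ls K^{1/2}$. There are boundedly many dyadic $K$ with $tK^2\sim|x'|$, and for them van der Corput's second derivative test gives $O(t^{-1/2})$. For the other $K$, the trivial bound and the first derivative test give $O(\min\{K^{3/2},t^{-1}K^{-3/2}\})$. The sum of these is also $O(t^{-1/2})$.

Thus $|k_t|\ls|t|^{-1}$, the case $t<0$ following by conjugation. By interpolation with the $L^2$ bound, $e^{itP-|t|S}$ maps $L^{4/3}(\R^2)$ to $L^4(\R^2)$ with norm $\ls|t|^{-1/2}$. The Hardy--Littlewood--Sobolev inequality in $t$ completes this step.

{\bf The trace bound.} As in Lemma \ref{trace}, it suffices to show
\[R^2\int\frac{\br{\xi}^2\,d\xi}{(\tau-P)^2+S^2}\ls1 .\]
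This is clear for bounded $R$, so let $R$ be large. For $|\xi|\le2$ we have $|P|\ls S\sim\br{\eta}^2$. Hence $|\tau-P|+S\gs R^3$, which suffices. For $|\xi|\ge2$,
\[S\gs\xi^2+\theta^2,\qquad \p_\xi P=3\xi^2-3+\eta^2(\xi^2-1)\br{\xi}^{-4}\gs\xi^2+\theta^2 .\]
We use the three regions of Lemma \ref{trace}. We have $|\tau-P|\gs|\xi|^3$ in Region I and $|\tau-P|\gs R^3$ in Region II, so both contribute $O(R^{-1})$. In Region III, $|\xi|\le4R$ and $S,\p_\xi P\gs R^2$. Its contribution is $\ls R^2\int((\tau-P)^2+R^4)^{-1}dP\ls1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
For (i), extend $F$ by zero and set
\[\Gamma(F,h)=w_F+W_2\big[\one_{(0,T)}(t)\,(h-w_F|_{x=0})\big].\]
Indicator functions of intervals are uniformly bounded multipliers on $H^{1/3}(\R)$, and hence on $\cH^1$. So Lemmas \ref{bdr} and \ref{wtd} apply. For (ii), take $z=W_2(\beta g)$, where $\beta\in C_0^\infty(\R)$ equals $1$ on $[0,T]$.
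\end{proof}

\begin{lem}[Energy inequality]\label{U2}
Let $v\in Y_T$ and $F\in L^2(Q^T_2)$ satisfy $\cL v=F_{xx}$ and $v|_{x=0}=0$. Assume that $F=0$ or that $v_x\in L^2(Q^T_2)$. Then
\[\|v(t)\|_2^2\le\|v(0)\|_2^2-2\int_0^t\!\!\int_{D_2}v_xF,\qquad 0\le t\le T.\]
\end{lem}

\begin{proof}
Mollify $v$ and $F$ in $(y,t)$, keeping the same names. Regard them as functions of $x$ with values in $L^2(\R\times I)$, where $I\Subset(0,T)$. All their $(y,t)$ derivatives lie in $L^2(\R^+)$, and
\[v_{xxxx}=F_{xx}-(v_t)_x-v_{yy}.\]
Integrate four times on $(j,j+1)$. This writes $v$ as a cubic polynomial in $x$ plus an $H^2$ function. Hence $\|v\|_{H^2(j,j+1)}$ is controlled by the $L^2(j,j+1)$ norms of $v$, $F$, $v_t$ and $v_{yy}$. Summing in $j$ gives $v\in H^2(\R^+)$, and likewise $v_t\in H^2(\R^+)$.

By the equation, $q=v_{xx}-F$ then belongs to $H^2(\R^+)$. So $k=v_t+q_x$ belongs to $H^1(\R^+)$, and $k_x=-v_{yy}$. Taking the Fourier transform in $y$, we obtain for $\eta\ne0$
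\[\operatorname{Re}\int_0^\infty\wh k\,\overline{\wh v}\,dx=\frac1{\eta^2}\operatorname{Re}\int_0^\infty\wh k\,\overline{\wh k_x}\,dx=-\frac{|\wh k(0)|^2}{2\eta^2}\le0 .\]
Since $v|_{x=0}=0$, it follows that
\[0\ge\int_{D_2}v(v_t+q_x)=\frac12\frac{d}{dt}\|v\|_2^2+\frac12\int v_x(0,y,t)^2dy+\int_{D_2}v_xF .\]
Drop the middle term, integrate in time and remove the mollifier. The continuity of $v$ in $L^2$ allows us to reach the endpoints of $[0,T]$.
\end{proof}

\section{Bilinear estimates}\label{S5}

We first prove a dyadic estimate. In this section all Fourier transforms are assumed to be bounded and compactly supported in $\{\xi\ne0\}$.

\begin{lem}\label{tri}
Let $u_j$ have type $(N_j,L_j)$ and $\|u_j\|_2=1$ for $j=1,2,3$. Suppose that $M:=N_1\le N_2,N_3$ and $N_2\sim N_3\sim N$. Put
\[L'=\max\{L_2,L_3\},\quad L=\max\{L_1,L'\},\quad H=MN^2,\quad J=(L_1L_2L_3)^{-1/2}\Big|\int_{y>0}u_1u_2u_3\Big| .\]
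Then
\begin{align}
J&\ls L_1^{-1/2},\label{a}\\
J&\ls(M/N)^{1/2}(L')^{-1/2},\label{b}\\
J&\ls M^{3/4}L_1^{-1/4}(L')^{-1/2},\label{c}\\
J&\ls N^{-3/2}\qquad\text{if }L\ll H.\label{d}
\end{align}
\end{lem}

\begin{proof}
For \eqref{a} and \eqref{b}, put one factor in $L^2$ and apply \eqref{d1} to the product of the other two. For \eqref{c}, apply \eqref{d2} to $u_1$. Of the other two factors, put the one with the smaller $L_j$ in $L^\infty_tL^2_{x,y}$ and the other in $L^2$. It remains to prove \eqref{d}.

{\bf Step 1: the resonant set.} Let $\Phi(y)=\iint u_1u_2u_3\,dx\,dt$. Then
\[\wh\Phi(\mu)=c\,(\wh u_1*\wh u_2*\wh u_3)(0,\mu,0).\]
The contributing frequencies satisfy $\sum\xi_j=\sum\tau_j=0$ and $\sum\eta_j=\mu$. The claim is symmetric in the three functions, and $\omega$ is odd. After splitting the convolution into finitely many parts, we may therefore assume $0<\xi_1\le\xi_2$ and $\xi_3=-\xi_1-\xi_2$. We still have $\xi_1\sim M$ and $\xi_2\sim|\xi_3|\sim N$. Put $\theta_j=\eta_j/\xi_j$ and
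\begin{gather*}
a=\frac{\xi_1}{|\xi_3|}\le\frac12,\qquad p=a\theta_1+(1-a)\theta_2,\qquad q=\sqrt{a(1-a)}\,(\theta_1-\theta_2),\\
E=3\xi_1\xi_2-\frac{\sigma_1+\sigma_2+\sigma_3}{|\xi_3|}.
\end{gather*}
Since $L\ll H$, we have $E\sim MN$ and $E>0$. Using $\sum\xi_j^3=3\xi_1\xi_2\xi_3$ and $a\theta_1^2+(1-a)\theta_2^2=p^2+q^2$, we find
\begin{equation}\label{hyp}
\sum\tau_j=|\xi_3|\,(\theta_3^2-p^2-q^2-E),\qquad \mu=|\xi_3|\,(p-\theta_3).
\end{equation}
So $\sum\tau_j=0$ means $\theta_3=\pm\Theta$, where $\Theta=(p^2+q^2+E)^{1/2}$. On this set
\begin{equation}\label{mu}
|\mu|\ge|\xi_3|\,(\Theta-|p|)\ge|\xi_3|\,\frac{q^2+E}{2\Theta}.
\end{equation}
The supports are compact, so $\wh\Phi$ vanishes near $\mu=0$. Consequently
\[\Big|\int_0^\infty\Phi\,dy\Big|\ls\int\frac{|\wh\Phi(\mu)|}{|\mu|}\,d\mu\ls\int_{\sum\xi_j=\sum\tau_j=0}\frac{|\wh u_1\wh u_2\wh u_3|}{|\mu|}.\]

{\bf Step 2: integration in the transverse frequencies.} Use $(\xi_j,\eta_j,\sigma_j)$ as coordinates, and fix all $\xi_j$ and $\sigma_j$. Write $|\wh u_j|=|\xi_j|^{-1/2}F_j(\theta_j)$, so that $\|F_j\|_{L^2_\theta}=\|\wh u_j\|_{L^2_\eta}$. By \eqref{hyp}, resolving the constraint $\sum\tau_j=0$ in $\theta_3$ produces the factor $(2|\xi_3|\Theta)^{-1}$. By \eqref{mu}, the integral over the $\eta_j$ is therefore at most
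\begin{equation}\label{eta}
\frac{|\xi_1\xi_2\xi_3|^{1/2}}{\xi_3^2}\sum_\pm\iint\frac{F_1(\theta_1)F_2(\theta_2)F_3(\pm\Theta)}{q^2+E}\,d\theta_1d\theta_2 .
\end{equation}
We have $dp\,dq=\sqrt{a(1-a)}\,d\theta_1d\theta_2$. In polar coordinates $(p,q)=r(\cos\varphi,\sin\varphi)$, we have $r\,dr=\Theta\,d\Theta$ and
\[\int_0^{2\pi}\frac{d\varphi}{(r^2\sin^2\varphi+E)^2}\le\frac1E\int_0^{2\pi}\frac{d\varphi}{r^2\sin^2\varphi+E}=\frac{2\pi}{E^{3/2}\,\Theta}.\]
It follows that
\[\iint\frac{F_3(\pm\Theta)^2}{(q^2+E)^2}\,d\theta_1d\theta_2\ls a^{-1/2}E^{-3/2}\|F_3\|_2^2 .\]
By Cauchy--Schwarz, \eqref{eta} is bounded by a constant times
\[\frac{M^{1/2}}{N}\Big(\frac NM\Big)^{1/4}(MN)^{-3/4}\prod_j\|F_j\|_2=M^{-1/2}N^{-3/2}\prod_j\|\wh u_j\|_{L^2_\eta}.\]

{\bf Step 3: the remaining variables.} By Cauchy--Schwarz, the integration over $\sum\xi_j=0$ costs $M^{1/2}$, and the integration over the $\sigma_j$ costs $(L_1L_2L_3)^{1/2}$. This proves \eqref{d}.
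\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
The case $\chi=1$ follows from the case $\chi=\one_{\{y>0\}}$ by reflection. The functions considered in this section are dense in $X^s$. By Lemma \ref{trace}, convergence in $X^s$ implies convergence of products in $L^1_{\rm loc}$. So it suffices to treat such functions.

First let $s\le0$, so that $s=\alpha-\frac12$. Pair $\p_x(\chi uv)$ with a function in the dual of $Z^s$, and decompose all three functions into types. A triple contributes only if its two largest $N_j$ are comparable. Number it as in Lemma \ref{tri}, and let $o$ be the index of the dual function. Write $\kappa_j=\kappa(N_j,L_j)$. The contribution of the triple is bounded by the product of the three weighted norms of its pieces, times
\[\Lambda=N_oJ\,\frac{\br{N_o}^s\kappa_oL_o^{\eps+\delta}}{\prod_{j\ne o}\br{N_j}^s\kappa_jL_j^{\eps}}.\]
We claim that
\begin{equation}\label{goal}
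\Lambda\ls(M/N)^\delta L^{-\delta}.
\end{equation}
This permits summation in $M$ and the $L_j$. Cauchy--Schwarz in $N_2\sim N_3$ then gives \eqref{bil}.

\begin{itemize}
\item {\bf Case 1:} $N\ls1$. By \eqref{c} and $\kappa_o\ls L^{1/6}$, we have $\Lambda\ls M^{3/4}L^{-1/12+2\eps}$. This implies \eqref{goal}, because $\delta\le\eps\le\frac1{36}$.
\end{itemize}

From now on $N\gg1$, so that $\kappa_2\sim\kappa_3\sim1$. Since $9\eps\le\alpha$, the claim \eqref{goal} follows whenever
\begin{equation}\label{suff}
\Lambda\ls N^{-\alpha}H^{3\eps}L^{-\eps}=(M/N)^{3\eps}N^{9\eps-\alpha}L^{-\eps}.
\end{equation}

\begin{itemize}
\item {\bf Case 2:} $o=1$. Estimates \eqref{a}, \eqref{b} and \eqref{d} together give $J\ls(H+L)^{-1/2}$. Also $\br{M}^s\kappa_1\ls M^{-1/2}N^\alpha$. Therefore
\[\Lambda\ls N^{-\alpha}\Big(\frac{H}{H+L}\Big)^{1/2}L^{2\eps}\le N^{-\alpha}\Big(\frac HL\Big)^{3\eps}L^{2\eps},\]
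which is \eqref{suff}.

\item {\bf Case 3:} $o\in\{2,3\}$. Now
\[\Lambda\ls A\,(L')^{\eps+\delta}L_1^{-\eps},\qquad A:=N\br{M}^{-s}\kappa_1^{-1}J .\]
From $\br{M}^{-s}\ls N^{1/2-\alpha}$ and \eqref{b}, we get
\begin{equation}\label{A1}
A\ls N^{-\alpha}(H/L')^{1/2}.
\end{equation}

{\bf Case 3.1:} $L\ll H$. By \eqref{d}, $A\ls N^{-\alpha}$, and \eqref{suff} follows.

{\bf Case 3.2:} $L=L'\gs H$. Then \eqref{suff} follows from \eqref{A1}.

{\bf Case 3.3:} $L=L_1\gs H$. This is where $\kappa$ is needed. We first show that
\begin{equation}\label{A2}
A\ls(H/L)^{1/2}.
\end{equation}
If $M\ge1$, or if $M<1$ and $\kappa_1\sim M^{-1/2}$, then $\br{M}^{-s}\kappa_1^{-1}\ls M^{1/2}$. So \eqref{a} gives \eqref{A2}. Otherwise $M<1$ and $\kappa_1\sim L^{1/6}$. Multiplying the $\frac13$ power of \eqref{a} by the $\frac23$ power of \eqref{c} gives $J\ls M^{1/2}L^{-1/3}$, and \eqref{A2} follows again.

Now take the geometric mean of \eqref{A1} and \eqref{A2}, with weight $2(\eps+\delta)$ on \eqref{A1}. Since $2\alpha\eps=6\delta$ and $H\ls L$,
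\[\Lambda\ls N^{-6\delta}H^\delta(H/L)^{\frac12-\delta}\ls N^{-6\delta}H^{2\delta}L^{-\delta}=(M/N)^{2\delta}L^{-\delta}.\]
\end{itemize}

This proves \eqref{goal}. For $s>0$, combine \eqref{goal} for $s=0$ with $\br{N_o}^s\ls\sum_{j\ne o}\br{N_j}^s$.
\end{proof}

\section{Well-posedness}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $f^{\rm o}$ denote the odd extension in $y$ of $f|_{y>0}$. It equals $\one_{\{y>0\}}f$ minus the reflection of that function. Hence \eqref{bil} also holds for $\p_x(uv)^{\rm o}$.

{\bf Existence.} Let $z=W_1g$, with $W_1$ taken for the interval $(0,1)$, and let $v_0=(\phi-z(0))^{\rm o}$. Consider
\begin{equation}\label{fp}
v=\psi(t)U(t)v_0-\tfrac12\cD_T\,\p_x\big((z+v)^2\big)^{\rm o}.
\end{equation}
Put $K=\|v_0\|_{H^{s,0}}+\|z\|_{X^s}\ls r$. By Lemma \ref{lin} and Proposition \ref{P3}, the right side is a contraction on a ball of radius $CK$ in $X^s$, provided that $T^\delta K$ is small. It is a continuous polynomial in $(v,v_0,z)$, so the fixed point depends analytically on the data. The fixed point is odd in $y$. By Lemma \ref{trace}, its trace at $y=0$ vanishes. Thus $u=z+v$ solves \eqref{ibvp}.

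{\bf Uniqueness.} Let $u_1,u_2\in X^s(Q^T_1)$ be solutions with the same data. Put $h=u_1-u_2$, and let $a\in X^s$ extend $(u_1+u_2)/2$. For small $T'$, let $\tilde h\in X^s$ be any extension of $h|_{Q^{T'}_1}$. By Lemma \ref{U1}, $h=-\cD_{T'}\p_x(a\tilde h)^{\rm o}$ on $Q^{T'}_1$. Taking the infimum over $\tilde h$ gives
\[\|h\|_{X^s(Q^{T'}_1)}\le C(T')^\delta\|a\|_{X^s}\|h\|_{X^s(Q^{T'}_1)} .\]
So $h=0$ on an interval whose length depends only on $\|a\|_{X^s}$. Repetition gives $h=0$ on $[0,T]$.

{\bf Persistence of regularity.} For $k>0$, the right side of \eqref{fp} has $X^k$ norm at most
\[C\|v_0\|_{H^{k,0}}+C_kT^\delta\|z+v\|_{X^0}\|z+v\|_{X^k}.\]
If $v_0\in H^{k,0}$ and $z\in X^k$, the Picard iterates therefore stay bounded in $X^k$. Hence $v\in X^k$, for a time $T$ that depends only on $k$, $\|v_0\|_2$ and $\|z\|_{X^0}$.

{\bf Global existence.} Fix $T_*>0$, and let $z=W_1g\in X^{\max\{s,2\}}$, with $W_1$ now taken for $(0,T_*)$. By \eqref{emb}, $z_x\in L^2_tL^\infty_{x,y}$. Solve \eqref{fp} starting from a time $t_0$.

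Suppose first that $v(t_0)\in H^{1,0}$. Then $u,u_x\in L^4$, so $uu_x\in L^2$. Since $U(t)$ is unitary,
\begin{equation}\label{en}
\frac{d}{dt}\int_{D_1}v^2=\int_{D_1}v_x(v+z)^2=-\int_{D_1}z_x\,(v^2+2zv).
\end{equation}
Consequently
\begin{equation}\label{gr}
\|v(t)\|_2^2\le\|v(t_0)\|_2^2+\int_{t_0}^t\|z_x\|_\infty\big(2\|v\|_2^2+\|z\|_2^2\big)\,dt'.
\end{equation}
By density and continuous dependence, \eqref{gr} holds on the local existence interval for every $v(t_0)\in L^2$.

Gronwall's inequality now bounds $\|v(t)\|_2$ in terms of $\|\phi\|_2$ and $z$, as long as the solution exists in $[0,T_*]$. So the local construction can be repeated with a fixed time step until $T_*$ is reached. We use overlapping intervals, uniqueness and a smooth partition of unity in $t$ to see that $u\in X^s(Q^{T_*}_1)$. If $g=0$, then $z=0$, and \eqref{en} gives conservation of the $L^2$ norm by the same approximation.
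\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
{\bf Reduction to small data.} For $0<\nu\le1$, the function $u_\nu=\nu^2u(\nu x,\nu^2y,\nu^3t)$ solves \eqref{ibvp} with rescaled data $\phi_\nu$ and $g_\nu$. We have $\|\phi_\nu\|_2=\nu^{1/2}\|\phi\|_2$. Let $\dot\cH^1$ be defined by the weight $|\tau|^{1/3}+|\eta|^{1/2}$. Since $\dot H^{1/3}(\R)\subset L^6(\R)$,
\[\|\one_{(0,1)}g_\nu\|_{\cH^1}\ls\|\one_{(0,1)}g_\nu\|_{\dot\cH^1}=\nu^{1/2}\|\one_{(0,\nu^3)}g\|_{\dot\cH^1}\ls\nu^{1/2}\|g\|_{\cH^1}.\]
Undoing the scaling maps $X^0$ boundedly to itself. It maps $E_1$ boundedly to $E_{\nu^3}$, because $e^x\le e^{x/\nu}$ on $D_2$. So it suffices to construct solutions for $T=1$ and small data.

{\bf Existence.} Let $\tilde\phi\in L^2(\R^2)$ be any small extension of $\phi$, for instance the extension by zero. Lemma \ref{lin} and Proposition \ref{P3} with $\chi=1$ give a solution $V\in X^0$ of
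\[V=\psi(t)U(t)\tilde\phi-\tfrac12\cD_1\p_x(V^2),\qquad \|V\|_{X^0}\ls\|\tilde\phi\|_2 .\]
As above, if the smallness threshold is low enough, then $V\in X^1$ whenever $\tilde\phi\in H^{1,0}$. Next we solve
\[w=\Gamma\big(-Vw-\tfrac12w^2,\ g-V|_{x=0}\big).\]
By Proposition \ref{P2}, \eqref{emb} and Lemma \ref{trace}, the right side has $E_1$ norm at most
\[C\big(\|V\|_{X^0}+\|w\|_{E_1}\big)\|w\|_{E_1}+C\big(\|g\|_{\cH^1}+\|V\|_{X^0}\big).\]
Differences are estimated in the same way, so we have a contraction on a small ball of $E_1$. Then $u=V+w\in Y_1$ solves \eqref{ibvp} and depends analytically on $(\tilde\phi,g)$.

{\bf Uniqueness.} Let $u_1,u_2\in Y_T$ be solutions with the same data. Put $h=u_1-u_2$, and fix a decomposition $a=(u_1+u_2)/2=V_a+w_a$ with $V_a\in X^0$ and $w_a\in E_T$. For small $T'$, take any decomposition $h=V+w$ on $Q^{T'}_2$ with $V\in X^0$ and $w\in E_{T'}$. Then $ah=V_aV+w_aV+aw$. Set
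\[V'=-\cD_{T'}\p_x(V_aV),\qquad w'=\Gamma\big(-w_aV-aw,\ -V'|_{x=0}\big).\]
Lemma \ref{U2} with $F=0$ shows that $h=V'+w'$ on $Q^{T'}_2$. Hence
\[\|h\|_{Y_{T'}}\le C\Big((T')^\delta\|V_a\|_{X^0}+\|e^xw_a\|_{L^4(Q^{T'}_2)}+\|a\|_{L^4(Q^{T'}_2)}\Big)\|h\|_{Y_{T'}}.\]
The bracket tends to zero with $T'$, uniformly over subintervals of $[0,T]$ of that length. Therefore $h=0$ on $[0,T]$.

{\bf Global existence.} Fix $T_*>0$, let $z$ be given by Proposition \ref{P2}(ii), and put $v=u-z$. Consider the local solution starting at a time $t_0$. If the extension of its initial datum lies in $H^{1,0}$, then $V\in X^1$, and so $v_x$ is square integrable in space and time. Lemma \ref{U2} then applies with $F=-\frac12(v+z)^2$. Since $v$ vanishes at $x=0$,
\[-2\int_{D_2}v_xF=\int_{D_2}v_x(v+z)^2=-\int_{D_2}z_x\,(v^2+2zv).\]
This gives \eqref{gr} on $D_2$. Approximating the extension in $L^2(\R^2)$ by elements of $H^{1,0}$ gives \eqref{gr} in general. The local existence time depends only on $\|u(t_0)\|_2$ and $\|g\|_{\cH^1}$. So the solution extends to $[0,T_*]$ as in the previous proof. If $g=0$, then $z=0$, and \eqref{gr} shows that the $L^2$ norm is nonincreasing.
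\end{proof}

\begin{rem}\label{sharp}
For $s<-\frac12$ and $g=0$, the $L^2$ solution map on $D_1$ has no $C^2$ extension from a neighborhood of $0$ in $H^{s,0}$ to $C([0,T];H^{s,0})$. Otherwise its quadratic term $\mathcal A$ would satisfy
\[\sup_{0\le t\le T}\|\mathcal A(\phi)(t)\|_{H^{s,0}}\ls\|\phi\|_{H^{s,0}}^2 .\]
Take a nonzero $\phi\in L^2(D_1)$ with $x$-frequencies in $1\le|\xi|\le2$. Since $\p_x(U(t)\phi^{\rm o})^2\not\equiv0$, there is $t_0>0$ with $\mathcal A(\phi)(t_0)\ne0$. For $\phi_N=N^2\phi(Nx,N^2y)$, scaling gives
\[\|\phi_N\|_{H^{s,0}}\sim N^{s+1/2},\qquad \|\mathcal A(\phi_N)(N^{-3}t_0)\|_{H^{s,0}}\gs N^{s+1/2}.\]
This contradicts the quadratic bound as $N\to\infty$.
\end{rem}

\end{document}
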